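# Noise inherits the Lasota–Yorke inequality: least elements, stochastic stability and Ulam's method in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahsoun, Hu and Vaienti matched the ergodic stationary measures of a randomly perturbed map with its least elements. They assumed a Lasota–Yorke inequality for the map and a second one, uniform in the noise level, for the perturbed system. We remove the second assumption. We also show that for natural nondegenerate noise it follows from the first, in every dimension, even if the first holds only for an iterate. This yields a rate of stochastic stability, a count of the metastable eigenvalues, and convergence of Ulam's method whenever the transfer operator is quasi-compact on BV. The results also apply to every expanding piecewise affine map.

## 1. Previous results and what is new

Let $L$ be the transfer operator of a map $T$, and $L_\varepsilon$ that of a random perturbation of size $\varepsilon$. The main theorem of [BHV] says that the ergodic absolutely continuous stationary measures correspond bijectively to the *least elements*. These are the classes of ergodic absolutely continuous invariant measures (acims) from which pseudo-orbits cannot reach another class. The theorem assumes a Lasota–Yorke inequality (LY) for $L$ and a uniform one (RLY) for $L_\varepsilon$. The spectral stability theorem of Keller and Liverani [KL] also assumes (RLY).

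Often only an iterate $L^N$ contracts the strong norm. Since noise acts at every step, (RLY) is then a serious extra assumption, and it can fail. The best results I know are the following.

- For piecewise expanding **interval** maps, Blank and Keller [BK1] proved stochastic stability when there are no periodic turning points. They also allowed such points for regular, bounded noise that moves in both directions and has a density of variation $O(1/\varepsilon)$, and they treated some singular noise. They proved Ulam's conjecture for these maps. They note in [BK2, §3.3] that their construction does not work for general multidimensional maps.
- In **higher dimensions**, stochastic stability and convergence of Ulam's method are known under additional hypotheses on the expansion or on the singularities [C, DZ, M, CF]. Typically one needs a one-step inequality whose coefficient is small enough to absorb the perturbation.
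- Tsujii [Ts] proved that every expanding piecewise affine map has an acim.
- Finiteness of the number of ergodic stationary measures at a fixed noise level is known in great generality [A, BNNT].

This paper proves three things.

1. **(LY) implies (RLY)** for nondegenerate noise (Theorem 1 and Proposition 2). Nothing is assumed about the dimension, the singularities or the one-step expansion. Additive noise may have any density with a finite first moment and with $0$ in its support. Ulam's discretization is also covered.
2. **The theorem of [BHV] holds without (RLY)**, and in qualitative form without any Banach space (Theorem 3). Under (LY) we add a rate and a description of the eigenvalues near $1$ (Theorem 4).
3. **Every expanding piecewise affine map is strongly stochastically stable, and Ulam's method converges for it**, on a torus or convex polytope of any dimension (Theorem 5 and Corollary 6).

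Section 7 also answers, negatively, the question that closes Section 4 of [BHV]. We do not compute the limiting weights inside a least element; see [BV, MV] for one-dimensional results on that problem.

## 2. Statements

Let $M$ be the torus $\mathbb T^d$, or a compact subset of $\mathbb R^d$ that is the closure of its interior. Let $m$ be Lebesgue measure. A *Markov operator* is a positive, integral-preserving operator on $L^1=L^1(M)$. The letters $c,C$ denote positive constants independent of $\varepsilon$.

Call a Banach space $(B,\|\cdot\|)$ *admissible* if it is a dense subspace of $L^1$, $\|f\|_1\le\|f\|$, and its closed unit ball is compact in $L^1$. For a nonsingular map $T:M\to M$, we use the Lasota–Yorke inequality in its iterated form: for some $A\ge1$ and $\theta\in(0,1)$,
$$\|L^ng\|\le A\theta^n\|g\|+A\|g\|_1\qquad(g\in B,\ n\ge0).\tag{LY}$$

This holds whenever $L$ is bounded on $B$ with essential spectral radius less than $1$. Indeed, then $L^n=L^nP+O(\theta^n)$ for a finite-rank spectral projection $P$. Since all norms on the range of $P$ are equivalent,
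$$\|L^nPg\|\le C\|L^nPg\|_1\le C\|g\|_1+C\theta^n\|g\|.$$

Under (LY), the Ionescu-Tulcea–Marinescu theorem [IM] gives
$$L^n=\sum_j\zeta_j^n\Pi_j+O(\sigma^n)\quad\text{on }B,\tag{1}$$
with $\sigma<1$, finitely many distinct $\zeta_j$ of modulus one, and finite-rank projections $\Pi_j$. Each $\Pi_j$ is the Cesàro limit of $(\zeta_j^{-1}L)^n$, so it extends to a contraction of $L^1$. Let $\Pi$ be the projection for the eigenvalue $1$. It maps each probability density to a convex combination of the densities $h_1,\dots,h_l$ of the ergodic acims.

### 2.1. Inheritance of the inequality

Fix $\alpha\in(0,1]$ and put $\tau=\varepsilon^\alpha$. For $f\in L^1$ define
$$[f]_\varepsilon=\inf_{g\in B}\big\{\|g\|+\tau^{-1}\|f-g\|_1\big\}.$$
This is a rescaled Peetre $K$-functional. Consider the following conditions on Markov operators $L_\varepsilon$. They are required for all small $\varepsilon$, with constants independent of $\varepsilon$. The operators $R$ and $S$ may depend on $\varepsilon$.

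- **(N1)** $\|(L_\varepsilon-L)g\|_1\le C_0\tau\|g\|$ for $g\in B$.
- **(N2)** For each $\delta>0$ there are $c_\delta>0$ and a Markov operator $R$ with $L_\varepsilon\ge c_\delta R$ and $\|(R-L)g\|_1\le\delta\tau\|g\|$ for $g\in B$.
- **(N3)** There are $c_0>0$ and a Markov operator $S$ with $L_\varepsilon\ge c_0S$, such that every $f\in L^1$ admits $g\in B$ with $\|Sf-g\|_1\le\frac18\|f\|_1$ and $\|g\|\le C_0\tau^{-1}\|f\|_1$.
- **(N4)** $\|L_\varepsilon g\|\le\frac12\|g\|+C_0[g]_\varepsilon$ for $g\in B$.

Condition (N2) says that with positive probability the noise is much smaller than $\varepsilon$. Condition (N3) says that with positive probability it smooths at scale $\varepsilon$.

**Theorem 1.** *Assume (LY) on an admissible space, and (N1)–(N3). There are $C$ and $\rho<1$ such that the following hold for all small $\varepsilon$.*

*(a) For all $f\in L^1$ and $n\ge0$,*
$$[L_\varepsilon^nf]_\varepsilon\le C\rho^n[f]_\varepsilon+C\|f\|_1.\tag{2}$$

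*(b) Every orbit $(L_\varepsilon^nf)_n$ is relatively compact in $L^1$. Stationary probability densities exist, and each such density $h$ satisfies*
$$\|h-\Pi h\|_1\le C\varepsilon^\alpha\log(1/\varepsilon).$$

*(c) If (N4) also holds, then*
$$\|L_\varepsilon^ng\|\le C\rho^n\|g\|+C\|g\|_1\qquad(g\in B,\ n\ge0).\tag{RLY}$$

### 2.2. Noise satisfying the hypotheses

Extend functions by zero if $M\subset\mathbb R^d$, and put $\omega_f(z)=\|f(\cdot+z)-f\|_1$. Let $B_\alpha$ be the space with norm $\|f\|_1+V_\alpha(f)$, where
$$V_1(f)=\sup_{z\ne0}\frac{\omega_f(z)}{|z|},\qquad V_\alpha(f)=\int_{\mathbb R^d}\frac{\omega_f(z)}{|z|^{d+\alpha}}\,dz\quad(\alpha<1).$$
Thus $B_1=BV$, and $B_\alpha=W^{\alpha,1}$ for $\alpha<1$. When using these spaces we assume $m(\partial M)=0$, so that they are admissible.

**Additive noise.** Here $X_{n+1}=TX_n+\varepsilon\xi_n$, where the $\xi_n$ are i.i.d. Their law has a density $k$ and a finite first moment, and $0$ lies in its support. If $M\ne\mathbb T^d$, we assume that this support is compact and $\overline{TM}\subset\operatorname{int}M$.

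**Local kernels.** Here $M$ is a torus or a convex body. We take $L_\varepsilon=QL$, where $Qf(y)=\int_M q_\varepsilon(x,y)f(x)\,dx$ and each $q_\varepsilon(x,\cdot)$ is a probability density on $M$. Put $u=Q1$ and $M_\varepsilon=\{y\in M:\operatorname{dist}(y,\partial M)>2\varepsilon\}$, with $M_\varepsilon=M$ on the torus. We assume:

- **(Q1)** $q_\varepsilon(x,y)\le C\varepsilon^{-d}\mathbf 1_{|x-y|\le\varepsilon}$.
- **(Q2)** Up to null sets, $M$ is partitioned into convex cells of diameter at most $\varepsilon$ and volume at least $c\varepsilon^d$, and $q_\varepsilon(x,y)\ge c\varepsilon^{-d}$ when $x,y$ lie in the same cell.
- **(Q3)** $|u-1|\le C\varepsilon$ on $M_\varepsilon$.

Call the kernel *regular* if, in addition, $\omega_{q_\varepsilon(x,\cdot)}(z)\le C|z|/\varepsilon$ and $u$ is $C$-Lipschitz on $M_\varepsilon$.

The uniform distribution on $B(x,\varepsilon)\cap M$ is a regular local kernel. For (Q2), take the Voronoi cells of a maximal $\varepsilon/3$-separated set. Another regular local kernel is *Ulam's discretization*, in which $Q$ is conditional expectation onto a partition as in (Q2). Its stationary densities correspond to the stationary vectors of the matrix $m(P\cap T^{-1}P')/m(P)$, indexed by cells.

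**Proposition 2.** *Suppose (LY) holds on $B_\alpha$. Additive noise and regular local kernels satisfy (N1)–(N4). All local kernels satisfy (N1)–(N3).*

### 2.3. Least elements

Let $T$ be Borel, with discontinuity set $\Delta$, and assume $m(\Delta)=0$. Balls and open sets are taken relative to $M$. An *$\varepsilon$-pseudo-orbit* is a sequence $x_0,\dots,x_n$, $n\ge1$, with $x_i\notin\Delta$ and $|Tx_i-x_{i+1}|<\varepsilon$ for $i<n$.

The proof in [BHV] likewise uses continuity of $T$ along pseudo-orbits. Some such convention is necessary, since redefining $T$ at one point can change unrestricted pseudo-orbits without changing the stationary densities.

We use two hypotheses.

- **(P)** The transition probability from $x$ has a jointly measurable density $p_\varepsilon(x,\cdot)$, which is positive a.e. on $B(Tx,\varepsilon)$ and zero elsewhere. This is (P1)–(P2) as used in [BHV].
- **(H)** There are ergodic invariant probabilities $\mu_1,\dots,\mu_l$, with $\mu_i(\Delta)=0$ and supports $\Lambda_i$, such that a dense set of points $x$ have orbits that avoid $\Delta$ and satisfy $\inf_{n\ge1}\operatorname{dist}(T^nx,\bigcup_i\Lambda_i)=0$.

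Write $i\to j$ if for every $\varepsilon>0$ some $\varepsilon$-pseudo-orbit leads from $\Lambda_i$ to $\Lambda_j$. This is a preorder (see §5). A *least element* is an equivalence class $\mathcal C$ such that $i\in\mathcal C$ and $i\to j$ imply $j\in\mathcal C$.

**Theorem 3.** *Assume (H) and (P). There is $\varepsilon_0>0$, independent of the noise, such that the following hold for $\varepsilon<\varepsilon_0$.*

*(a) The least elements have pairwise disjoint open neighbourhoods $U_{\mathcal C}\supset\bigcup_{i\in\mathcal C}\Lambda_i$, with $\operatorname{dist}(U_{\mathcal C},\Lambda_j)\ge\varepsilon_0-\varepsilon$ for $j\notin\mathcal C$.*

*(b) Each $U_{\mathcal C}$ carries at most one stationary probability. This measure is ergodic and equivalent to $m|_{U_{\mathcal C}}$. Every stationary probability is a convex combination of these measures.*

*(c) If $(L_\varepsilon^n1)_n$ is uniformly integrable for the given $\varepsilon$, for example if $p_\varepsilon$ is bounded, then every $U_{\mathcal C}$ carries a stationary probability.*

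By (a) and (b), a support $\Lambda_j$ that belongs to no least element has a fixed open neighbourhood that is null for all stationary measures with $\varepsilon<\varepsilon_0/2$. That neighbourhood is also null for their weak limits.

The hypotheses of [BHV] imply (H) and the condition in (c), as shown in §5. So Theorem 3 contains their theorem. It also allows singular $\mu_i$ and invertible $T$.

**Theorem 4.** *Let $T$ be nonsingular and a.e. continuous, and satisfy (LY) on an admissible space. Let the noise satisfy (P) and (N1)–(N3). For small $\varepsilon$, the ergodic stationary measures correspond bijectively to the least elements formed from the ergodic acims. Their densities satisfy*
$$\operatorname{dist}_{L^1}\big(h_\varepsilon^{\mathcal C},\ \operatorname{conv}\{h_i:i\in\mathcal C\}\big)\le C\varepsilon^\alpha\log(1/\varepsilon).$$

*If (N4) also holds, then $L_\varepsilon:B\to B$ has exactly $l$ eigenvalues, counted with multiplicity, in a fixed small disc about $1$. They all satisfy $|z-1|\le C\varepsilon^\alpha$. The multiplicity of $1$ is the number of least elements.*

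### 2.4. Maps satisfying the hypotheses

Call $T$ *expanding piecewise affine* if the following hold:

- $M$ is a finite union of convex polytopes with disjoint interiors;
- on each interior, $T$ agrees with an invertible affine map;
- for some $k$, $\|(DT^k)^{-1}\|<1$ on every piece of $T^k$.

For this definition, identify $\mathbb T^d$ with the unit cube.

**Theorem 5.** *Every expanding piecewise affine map satisfies (LY) on $B_\alpha$ for every $\alpha<1$.*

Existence of acims for these maps is due to Tsujii [Ts]. We give a short self-contained proof of the inequality on the spaces we need.

For nonlinear maps we can use a theorem of Thomine [Th, §1.1]. Suppose $T$ has finitely many pieces, each bounded by finitely many compact $C^1$ hypersurfaces. Suppose each branch extends to an expanding $C^{1+\mathrm{Lip}}$ diffeomorphism near the closure of its piece. Let $D_n$ be the largest number of $n$-cylinders whose closures share a point, and $\lambda_n$ the minimal expansion of $T^n$. Then the essential spectral radius on $BV$ is at most $\lim(D_n/\lambda_n)^{1/n}$. So (LY) holds on $BV$ when this limit is less than $1$.

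Theorem 1, Proposition 2 and Theorem 5 immediately give the following.

**Corollary 6.** *Let $M$ be a torus or a convex body. Perturb $T$ by additive noise or by a local kernel, for instance Ulam's discretization. The $L^1$-distance from any stationary density to the set of $T$-invariant densities is*

- *$O(\varepsilon\log(1/\varepsilon))$ if $L$ has essential spectral radius less than $1$ on $BV$;*
- *$O(\varepsilon^\beta)$ for every $\beta<1$ if $T$ is expanding piecewise affine.*

The first rate is optimal for Ulam's method, already in dimension one [BM].

## 3. Proof of Theorem 1

We split a function into a regular part and a rough part. The map contracts the regular part, while the noise converts a little of it into rough mass. With a fixed positive probability, rough mass is smoothed once and then meets only very small noise for many steps. During those steps the map makes it regular again. The decomposition of $L_\varepsilon^N$ used for this is Doeblin's minorization device.

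### Part (a)

Put $A'=A/(1-\theta)$. Suppose a Markov operator $R$ satisfies $\|(R-L)g\|_1\le\delta\tau\|g\|$ on $B$. The identity $R^n-L^n=\sum_{j<n}R^{n-1-j}(R-L)L^j$ and (LY) give
$$\|(R^n-L^n)g\|_1\le\delta\tau\,(A'\|g\|+nA\|g\|_1).\tag{3}$$

Choose $a\in(0,1]$, then $N\ge2$, then $\delta>0$, so that
$$aC_0A'\le\tfrac14,\qquad A\theta^N\le\tfrac14,\qquad AC_0\theta^{N-1}\le\tfrac a8,\qquad \delta C_0(A'+NA)\le\tfrac18 .$$
Take $R$ from (N2) for this $\delta$, and $S$ from (N3). Put $p=c_0c_\delta^{N-1}\in(0,1]$. None of these numbers depends on $\varepsilon$. We work with the norm
$$\|f\|_*=\inf_{g\in B}\{\|g\|+a\tau^{-1}\|f-g\|_1\},$$
which satisfies $a[f]_\varepsilon\le\|f\|_*\le[f]_\varepsilon$.

*The regular part.* Let $g\in B$. By (N1), we may apply (3) to $L_\varepsilon$, with $C_0$ in place of $\delta$. With $D=A+aC_0NA$, this gives
$$\|L_\varepsilon^Ng\|_*\le\|L^Ng\|+a\tau^{-1}\|(L_\varepsilon^N-L^N)g\|_1\le\tfrac12\|g\|+D\|g\|_1.\tag{4}$$

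*The rough part.* Let $r\in L^1$. By (N2) and (N3),
$$L_\varepsilon^N=pR^{N-1}S+W,$$
where $W$ is positive and multiplies integrals by $1-p$. Hence $\|Wr\|_*\le(1-p)a\tau^{-1}\|r\|_1$.

Let $v\in B$ be the approximation to $Sr$ provided by (N3). Then $\|v\|_1\le2\|r\|_1$, and (3) gives
$$\|R^{N-1}Sr-L^{N-1}v\|_1\le\tfrac18\|r\|_1+\delta\tau(A'+NA)\|v\|\le\tfrac14\|r\|_1 .$$
If $\tau\le a/(16A)$, then (LY) gives
$$\|L^{N-1}v\|\le\big(AC_0\theta^{N-1}\tau^{-1}+2A\big)\|r\|_1\le\tfrac14a\tau^{-1}\|r\|_1 .$$
Together these show that $\|R^{N-1}Sr\|_*\le\frac12a\tau^{-1}\|r\|_1$. Therefore
$$\|L_\varepsilon^Nr\|_*\le(1-p/2)\,a\tau^{-1}\|r\|_1.\tag{5}$$

*Combining the parts.* Write $f=g+r$ with $g\in B$, and assume also $\tau\le pa/(4D)$. Add (4) and (5), use $\|g\|_1\le\|f\|_1+\|r\|_1$, and take the infimum over $g$. We obtain
$$\|L_\varepsilon^Nf\|_*\le(1-p/4)\|f\|_*+D\|f\|_1.\tag{6}$$

For a single step, $\|L_\varepsilon g\|_*\le(2A+aC_0)\|g\|$ and $\|L_\varepsilon r\|_*\le a\tau^{-1}\|r\|_1$. So $L_\varepsilon$ is uniformly bounded for $\|\cdot\|_*$. Iterating (6) proves (2) with $\rho=(1-p/4)^{1/N}>\frac12$.

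### Part (c)

Iterating (N4) gives
$$\|L_\varepsilon^ng\|\le2^{-n}\|g\|+C_0\sum_{j<n}2^{-(n-1-j)}[L_\varepsilon^jg]_\varepsilon .$$
Now use (2), the bound $[g]_\varepsilon\le\|g\|$, and $\rho>\frac12$.

### Part (b)

**Lemma 7.** *Suppose $[f]_\varepsilon\le b$ and $\|Lf-f\|_1\le s$, where $\tau\le s\le\frac12$. Then $\|f-\Pi f\|_1\le C_b\,s\log(1/s)$.*

*Proof.* Choose $g$ with $\|g\|\le2b$ and $\|f-g\|_1\le2b\tau$. Apply (1) to $g$ and use $\|L^nf-f\|_1\le ns$. This gives
$$\Big\|f-\sum_j\zeta_j^n\Pi_jf\Big\|_1\le ns+C_b(\tau+\sigma^n).$$
Since $(\zeta_j-1)\Pi_jf=\Pi_j(Lf-f)$, the terms with $\zeta_j\ne1$ are $O(s)$. Take $n=\lceil\log s/\log\sigma\rceil$. ∎

Let $h$ be a stationary probability density. Letting $n\to\infty$ in (2) gives $[h]_\varepsilon\le C$. By (N1),
$$\|Lh-h\|_1=\|(L-L_\varepsilon)h\|_1\le\max(C_0,2)\,\tau[h]_\varepsilon\le C\tau .$$
Lemma 7 gives the stated rate.

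For compactness we use the Komorník–Lasota theorem [LM, Theorem 5.3.1]. It concerns a Markov operator $P$ for which there are $\eta>0$ and $\kappa<1$ with this property: for each probability density $f$ and all large $n$, $\int_EP^nf\le\kappa$ whenever $m(E)\le\eta$. The conclusion is that all orbits of $P$ are asymptotically periodic in $L^1$.

By (2), if $f$ is a probability density and $n$ is large, then $L_\varepsilon^nf$ lies within $L^1$-distance $C\tau$ of a fixed ball of $B$. That ball is uniformly integrable, so the theorem applies once $C\tau<\frac12$. Thus orbits are relatively compact, and their Cesàro limits give stationary densities. ∎

## 4. Proof of Proposition 2

We use three elementary estimates:
$$\omega_g(z)\le C|z|^\alpha\|g\|;\tag{7}$$
$$\omega_f(z)\le b\min(1,|z|/s)\ \text{ for all }z\quad\Longrightarrow\quad V_\alpha(f)\le Cbs^{-\alpha};\tag{8}$$
$$V_\alpha(\mathbf 1_P)\le Cs^{d-\alpha}\quad\text{if $P$ is convex and }\operatorname{diam}P\le s.\tag{9}$$
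For (7) with $\alpha<1$, average $\omega_g(z)\le\omega_g(v)+\omega_g(z-v)$ over $|v|\le|z|$. Estimate (8) is a direct computation. Estimate (9) follows from (8), since $\omega_{\mathbf 1_P}(z)\le C\min(s^d,s^{d-1}|z|)$. We also use $\|Lg\|\le2A\|g\|$ throughout.

### Additive noise

Write $k_\varepsilon=\varepsilon^{-d}k(\cdot/\varepsilon)$, so that $L_\varepsilon f=k_\varepsilon*Lf$. Integrating (7) gives (N1).

For (N2), let $R$ be the operator obtained by conditioning on $|\xi|\le t$. This event has positive probability, independent of $\varepsilon$. By (7), $\|(R-L)g\|_1\le Ct^\alpha\tau\|g\|$. Now choose $t$ small.

Next choose $k'\in C_c^\infty(\mathbb R^d)$ with $\|k-k'\|_1\le1/(8A)$. By (8) and translation invariance of the norm,
$$\|k'_\varepsilon*Lf\|\le C\tau^{-1}\|f\|_1,\qquad\|k'_\varepsilon*Lg\|\le C\|g\|.$$
These functions are supported in $M$ for small $\varepsilon$. The first bound gives (N3) with $S=L_\varepsilon$. The two bounds together give $\|k'_\varepsilon*Lg\|\le C[g]_\varepsilon$. Since $\|(k-k')_\varepsilon*Lg\|\le\frac14\|g\|$, (N4) follows.

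### Local kernels

For $g\in B_\alpha$ put
$$G(x)=\varepsilon^{-d}\int_{|v|\le10\varepsilon}|g(x+v)-g(x)|\,dv .$$
By (7), $\|G\|_1\le C\tau\|g\|$. If $x\in M$ is within $5\varepsilon$ of $\partial M$, convexity implies that a fixed fraction of the Euclidean ball $B(x,10\varepsilon)$ lies outside $M$. At such points
$$|g(x)|\le CG(x).\tag{10}$$

*(N1).* We have
$$Qg(y)-g(y)=\int_M q_\varepsilon(x,y)(g(x)-g(y))\,dx+(u(y)-1)g(y).$$
By (Q1), $u\le C$. So (Q1), (Q3) and (10) bound this expression by $CG(y)+C\varepsilon|g(y)|$. Hence $\|Qg-g\|_1\le C\tau\|g\|$, which gives (N1).

*(N2).* Fix $t\in(0,1)$. Subdivide each cell $P$ into the Voronoi cells of a maximal $t\varepsilon$-separated subset of $P$. Each new cell has diameter at most $2t\varepsilon$. It contains the image of $P$ under the homothety of ratio $t/2$ centred at its site, so its volume is at least $c(t\varepsilon)^d$.

Let $E$ be conditional expectation onto the new cells. By (Q2), $Q\ge ct^dE$. Moreover,
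$$\|Eg-g\|_1\le C(t\varepsilon)^{-d}\int_{|z|\le2t\varepsilon}\omega_g(z)\,dz\le Ct^\alpha\tau\|g\|,$$
with $C$ independent of $t$. Take $R=EL$ with $t$ small.

*(N3).* Let $E_0$ be conditional expectation onto the original cells. Then $Q\ge cE_0$, and (9) gives $\|E_0f\|\le C\tau^{-1}\|f\|_1$. Take $S=E_0L$.

*(N4), for regular kernels.* Regularity and (8) give $\|Qf\|\le C\tau^{-1}\|f\|_1$. It remains to show $\|Qg\|\le C\|g\|$, since then $\|L_\varepsilon g\|\le C[g]_\varepsilon$.

If $y\in M$ and $\operatorname{dist}(y,\partial M)>3\varepsilon$, let $\bar g(y)$ be the mean of $g$ over $B(y,\varepsilon)$. Otherwise put $\bar g(y)=0$. For $|z|\le\varepsilon$,
$$\begin{aligned}Qg(y+z)-Qg(y)={}&\int_M\big(q_\varepsilon(x,y+z)-q_\varepsilon(x,y)\big)\big(g(x)-\bar g(y)\big)\,dx\\&+\bar g(y)\big(u(y+z)-u(y)\big).\end{aligned}$$
The integrand vanishes unless $|x-y|\le2\varepsilon$. In that case $|g(x)-\bar g(y)|\le CG(x)$, by the definition of $G$ or by (10). The last term vanishes unless $y$ and $y+z$ both lie in $M_\varepsilon$. Integrating in $y$, we get
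$$\omega_{Qg}(z)\le C\frac{|z|}{\varepsilon}\|G\|_1+C|z|\,\|g\|_1\le C\frac{|z|}{\varepsilon}\,\tau\|g\|.$$
For $|z|>\varepsilon$, use $\omega_{Qg}(z)\le\omega_g(z)+2\|Qg-g\|_1$. Thus for all $z$,
$$\omega_{Qg}(z)\le\omega_g(z)+C\tau\|g\|\min(1,|z|/\varepsilon).$$
The computation in (8) now gives $\|Qg\|\le C\|g\|$. ∎

## 5. Least elements

### Proof of Theorem 3

The argument uses absorbing open sets, in the spirit of [A] and [BHV]. Call $V\subset M$ *absorbing* if it is open and $B(Tx,\varepsilon)\subset V$ for all $x\in V\setminus\Delta$. Let $U_i^\varepsilon$ be the set of endpoints of $\varepsilon$-pseudo-orbits that start in $\Lambda_i$. This set is absorbing and increases with $\varepsilon$.

By ergodicity, some point $z_i$ has its orbit in $\Lambda_i\setminus\Delta$, with every tail dense in $\Lambda_i$. Thus $\Lambda_i\subset U_i^\varepsilon$. If an absorbing set $V$ meets $\Lambda_i$, it contains $B(T^nz_i,\varepsilon)$ for all large $n$. Hence it contains $\Lambda_i$, and so
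$$V\cap\Lambda_i\ne\emptyset\quad\Longrightarrow\quad U_i^\varepsilon\subset V.\tag{11}$$
It follows that $i\to j$ if and only if $U_j^\varepsilon\subset U_i^\varepsilon$ for all $\varepsilon$. In particular, $\to$ is a preorder. For a least element $\mathcal C$, define $U_{\mathcal C}=U_i^\varepsilon$ with any $i\in\mathcal C$.

*Claim: every nonempty absorbing set $V$ contains some $U_{\mathcal C}$.* The set $V$ contains a point $x$ as in (H), and hence all the balls $B(T^nx,\varepsilon)$ with $n\ge1$. So it meets some $\Lambda_i$ and contains $U_i^\varepsilon$ by (11). Since the preorder is finite, $i$ leads to a least element. This proves the claim.

*(a)* Choose $\varepsilon_0$ so that $U_i^{\varepsilon_0}\cap\Lambda_j=\emptyset$ whenever $i\not\to j$. Moving the last point of a pseudo-orbit shows that $\operatorname{dist}(U_i^\varepsilon,\Lambda_j)\ge\varepsilon_0-\varepsilon$ for such pairs. If $U_{\mathcal C}\cap U_{\mathcal C'}$ is nonempty, it is absorbing and so contains some $U_{\mathcal C''}$. The distance bound then forces $\mathcal C=\mathcal C''=\mathcal C'$.

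*(b)* Let $\mu$ be a nonzero finite stationary measure. It has density $\int p_\varepsilon(x,\cdot)\,d\mu(x)$. By (P) and Fubini's theorem, $\mu$ is equivalent to Lebesgue measure on the open set
$$V_\mu=\big\{y:\ \mu\{x:|Tx-y|<\varepsilon\}>0\big\}.$$
This set is absorbing. To see this, let $x\in V_\mu\setminus\Delta$ and $|Tx-y|<\varepsilon$. By continuity, $T$ maps a neighbourhood of $x$ in $V_\mu$ into $B(y,\varepsilon)$. That neighbourhood has positive $\mu$-measure, so $y\in V_\mu$. By the claim,
$$m|_{U_{\mathcal C}}\ll\mu\quad\text{for some least element }\mathcal C.\tag{12}$$

The restriction of $\mu$ to an absorbing set $V$ is stationary. Indeed, its image under one step is carried by $V$, is at most $\mu$, and has mass $\mu(V)$. Therefore the restriction of $\mu$ to $M\setminus\bigcup_{\mathcal C}U_{\mathcal C}$ is also stationary, and (12) shows that it is zero.

By (12) and (a), every nonzero stationary measure carried by $U_{\mathcal C}$ is equivalent to $m|_{U_{\mathcal C}}$. Suppose $\mu\ne\mu'$ were two stationary probabilities on $U_{\mathcal C}$. Then $(\mu-\mu')^+$ and $(\mu-\mu')^-$ would be nonzero, stationary and mutually singular, a contradiction. This proves uniqueness, and uniqueness implies ergodicity.

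*(c)* The functions $L_\varepsilon^n\mathbf 1_{U_{\mathcal C}}\le L_\varepsilon^n1$ are uniformly integrable and vanish a.e. outside $U_{\mathcal C}$. By the Dunford–Pettis theorem, their Cesàro averages have a weak limit point in $L^1$. It is stationary, is carried by $U_{\mathcal C}$, and has mass $m(U_{\mathcal C})>0$. ∎

### Proof of Theorem 4

We first check (H) for the ergodic acims. Let $Z$ be the set of points $x$ such that $T^nx\notin\bigcup_i\Lambda_i$ for all $n\ge0$. Then $Z\subset T^{-n}Z$, so $m(Z)\le\int_ZL^n1$. Any $L^1$ limit point of the Cesàro averages of $L^n1$ is a combination of the $h_i$, and so vanishes on $Z$. Hence $m(Z)=0$. By nonsingularity, almost every $x$ has $Tx\notin Z$ and an orbit avoiding $\Delta$. This gives (H).

The same argument applies under the hypotheses of [BHV]. Their (RLY) also makes $(L_\varepsilon^n1)_n$ relatively compact in $L^1$. This justifies the remark after Theorem 3.

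Theorems 1(b) and 3 now give the bijection. Since $T(U_{\mathcal C}\setminus\Delta)\subset U_{\mathcal C}$, the density $\Pi h_\varepsilon^{\mathcal C}$ vanishes a.e. outside $U_{\mathcal C}$. By Theorem 3(a), it is a convex combination of the $h_i$ with $i\in\mathcal C$. Theorem 1(b) gives the rate.

Now assume (N4), so that (RLY) holds. The conditions (LY), (RLY) and (N1) allow us to apply the Keller–Liverani theorem [KL], which says the following. Fix $r\in(\max(\theta,\rho),1)$ and a small $\eta>0$. For small $\varepsilon$, the spectrum of $L_\varepsilon$ outside $\{|z|\le r\}$ lies within $\eta$ of the spectrum of $L$. Near each eigenvalue of $L$ of modulus greater than $r$, the total algebraic multiplicity is preserved.

So $L_\varepsilon$ has exactly $l$ eigenvalues near $1$, and they tend to $1$. Let $L_\varepsilon f=zf$ for one of them, with $\|f\|_1=1$. Applying (RLY) with a fixed large $n$ gives $\|f\|\le C$. Then $\|Lf-f\|_1\le|z-1|+C\tau\to0$, so $\|f-\Pi f\|_1\to0$ by Lemma 7. The identity
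$$(z-1)\Pi f=\Pi(L_\varepsilon-L)f$$
now gives $|z-1|\le C\tau$.

Finally, $L_\varepsilon$ is power-bounded on $B$, so the eigenvalue $1$ is semisimple. Every fixed point in $L^1$ belongs to $B$, by (RLY), the density of $B$, and the $L^1$-closedness of its balls. The eigenspace is therefore spanned by the $h_\varepsilon^{\mathcal C}$, which are linearly independent. ∎

## 6. Proof of Theorem 5

Fix $\alpha<1$. Cubes are closed and axis-parallel. A cube $K$ has side $r(K)$ and *weight* $w(K)=r(K)^{d-\alpha}$. Decompositions are understood up to null sets. We use Whitney decompositions and the standard dyadic description of $W^{\alpha,1}$. Atomic decompositions of this kind were applied to transfer operators in [AS].

**Lemma 8.** *(i) A bounded open convex set $\Omega$ containing an open ball of radius $s$ decomposes into cubes of side at most $s$ and total weight at most $Cm(\Omega)s^{-\alpha}$.*

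*(ii) Let $F$ be a proper affine subspace and $b\ge1$. Every cube $K$ decomposes into cubes $K'$ with $\operatorname{dist}(K',F)\ge b\,r(K')$ and total weight at most $C_bw(K)$.*

*The constants depend only on $d$ and $\alpha$, and in (ii) on $b$.*

*Proof.* (i) Take the maximal dyadic cubes in $\Omega$ of side at most $s$. Those of side $r\le s/2$ lie within $2\sqrt d\,r$ of $\partial\Omega$. A homothety about the centre of the ball shows that the inner $t$-neighbourhood of $\partial\Omega$ has volume at most $(dt/s)m(\Omega)$. So for each dyadic $r\le s$, the cubes of side $r$ have total weight at most $Cm(\Omega)r^{1-\alpha}/s$. Sum over $r$.

(ii) In the dyadic subdivision of $K$, take the maximal cubes with the required property. Those of side $r<r(K)$ lie within $2(b+\sqrt d)r$ of $F$. So their total weight is at most $C_b\,r^{1-\alpha}r(K)^{d-1}$. Sum over $r$. ∎

Suppose first that each affine branch $T_i$, extended to $\mathbb R^d$, expands distances by at least $\lambda>1$. Extend $L$ to $L^1(\mathbb R^d)$ by $Lf=L(\mathbf 1_Mf)$. A *word of length $n$* is any composition of $n$ of the maps $T_i$.

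An *$(n,\gamma)$-expansion* of a cube $K$ is a countable sum $L^n\mathbf 1_K=\sum_ic_i\mathbf 1_{K_i}$, with $c_i\ge0$, such that

- $\sum_ic_iw(K_i)\le\gamma\,w(K)$;
- $r(K_i)\le\lambda^nr(K)$ for all $i$;
- each cube $K_i$ lies in $W(K)$ for some word $W$ of length $n$.

If each $K_i$ in turn has an $(n',\gamma')$-expansion, substitution gives an $(n+n',\gamma\gamma')$-expansion of $K$.

**Lemma 9.** *There is $n\ge1$ such that every sufficiently small cube has an $(n,\frac12)$-expansion.*

*Proof.* We prove the following statement by downward induction on $j=d-1,\dots,0,-1$.

> $I(j)$: There are $n\ge1$, $b\ge1$, $r_0>0$ and a finite family $\mathcal F$ of $j$-dimensional affine subspaces (empty if $j=-1$) with this property. If $r(K)\le r_0$ and $\operatorname{dist}(K,F)\ge b\,r(K)$ for all $F\in\mathcal F$, then $K$ has an $(n,\frac12)$-expansion.

The lemma is $I(-1)$.

*Proof of $I(d-1)$.* Let $\mathcal F$ consist of the hyperplanes $W^{-1}H$, where $H$ is spanned by a facet of one of the polytopes and $W$ is a word of length less than $n$, including the identity. If $K$ misses these hyperplanes, then $L^n\mathbf 1_K$ is either zero or $|\det DW|^{-1}\mathbf 1_{W(K)}$ for a single word $W$ of length $n$.

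The set $W(K)$ contains a ball of radius $\lambda^nr(K)/2$. So Lemma 8(i) gives an $(n,C\lambda^{-n\alpha})$-expansion, with $C$ independent of $n$. Take $n$ large.

*Proof that $I(j)$ implies $I(j-1)$.* Let $n,b,r_0,\mathcal F$ be given by $I(j)$. Choose $q\ge1$ with $C_b2^{-q}\le\frac12$, and put $N=qn$. Let $\mathcal G$ be the finite family of subspaces $W^{-1}F$, where $F\in\mathcal F$ and $W$ has length at most $N$.

A nonempty intersection of two distinct members of $\mathcal G$ has dimension at most $j-1$. Choose a finite family $\mathcal F'$ of $(j-1)$-dimensional subspaces containing all these intersections. Two disjoint affine subspaces are a positive distance apart, while two intersecting ones satisfy
$$\operatorname{dist}(x,G\cap G')\le C\big(\operatorname{dist}(x,G)+\operatorname{dist}(x,G')\big).$$
Hence there are $b'$ and $r_0'\le\lambda^{-N}r_0$ with the following property. If $r(K)\le r_0'$ and $K$ is at distance at least $b'r(K)$ from every member of $\mathcal F'$, then at most one $G\in\mathcal G$ satisfies $\operatorname{dist}(K,G)<b\,r(K)$.

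Take such a cube $K$. Apply Lemma 8(ii) to this one subspace, if there is one. This decomposes $K$ into cubes $K'$, of total weight at most $C_bw(K)$, such that
$$\operatorname{dist}(K',G)\ge b\,r(K')\quad\text{for all }G\in\mathcal G .$$

Now let $W$ be a word of length $t\le N$, and let $K''\subset W(K')$ be a cube with $r(K'')\le\lambda^tr(K')$. Then $r(K'')\le r_0$, and for every $F\in\mathcal F$,
$$\operatorname{dist}(K'',F)\ge\lambda^t\operatorname{dist}(K',W^{-1}F)\ge\lambda^tb\,r(K')\ge b\,r(K'').$$
So, starting from each $K'$, we can apply $I(j)$ $q$ times in succession. This gives an $(N,C_b2^{-q})$-expansion of $K$ and proves $I(j-1)$. ∎

We now pass from cubes to functions. Let $E_j$ be conditional expectation onto the dyadic cubes of side $2^{-j}$. Then
$$\|f-E_jf\|_1\le2^{jd}\int_{|z|\le\sqrt d\,2^{-j}}\omega_f(z)\,dz,$$
and therefore $\sum_{j\ge0}2^{j\alpha}\|f-E_jf\|_1\le CV_\alpha(f)$. For any $J\ge0$, the identity $f=E_Jf+\sum_{j\ge J}(E_{j+1}-E_j)f$ gives a representation
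$$f=\sum_{r(K)\le2^{-J}}a_K\mathbf 1_K,\qquad\sum|a_K|w(K)\le CV_\alpha(f)+2^{J\alpha}\|f\|_1,\tag{13}$$
with $C$ independent of $J$.

Fix $q$. If $J$ is large enough, iterating Lemma 9 gives a $(qn,2^{-q})$-expansion of every cube in (13). By (9) and the countable subadditivity of $V_\alpha$,
$$V_\alpha(L^{qn}f)\le C2^{-q}\big(V_\alpha(f)+2^{J\alpha}\|f\|_1\big),$$
with $C$ independent of $q$. Choose $q$ so that $C2^{-q}\le\frac12$. If only an iterate of $T$ is expanding, apply this argument to that iterate, which is again piecewise affine.

It remains to check that $L$ itself is bounded on $B_\alpha$. The function $L\mathbf 1_K$ is a sum of boundedly many bounded multiples of indicators of convex sets of diameter at most $Cr(K)$. So (9) and (13) give boundedness, and (LY) follows by iteration.

On the torus, (13) holds with the periodic modulus $\omega_f$, and periodizing a function does not increase $\omega$. So the same proof applies. ∎

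## 7. Two examples

### Condition (N2) cannot be omitted

This is a variant of the localization example in [BK1, §2.2]. Take an expanding piecewise affine circle map with $T(x)=-\frac32|x|$ near $0$. With probability $1-\varepsilon$, add noise uniform on $[\frac34\varepsilon,\varepsilon]$. With probability $\varepsilon$, add noise uniform on $(-\varepsilon,\varepsilon)$. Then (P) holds, and so do (LY), (N1), (N3) and (N4) on $BV$.

The first kind of step preserves $I=[-\varepsilon,\varepsilon]$. So for $f=\mathbf 1_I/(2\varepsilon)$ and $n=\lfloor\varepsilon^{-1/2}\rfloor$,
$$\int_IL_\varepsilon^nf\ge(1-\varepsilon)^n\to1 .$$
Since $BV\subset L^\infty$ in dimension one, either (2) or (RLY) would make this integral $O(\varepsilon)$. So both fail. Theorem 3 still applies and gives the bijection with least elements.

### Metastable eigenvalues need not be real

Section 4 of [BHV] shows that the subdominant eigenvalue is real when there are two mixing components and one least element. It asks whether this remains true with more components. It fails with three.

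On $\mathbb R/3\mathbb Z$, let $T(j+x)=j+\{4x+\frac12\}$ for $j=0,1,2$ and $0\le x<1$, where $\{\cdot\}$ is the fractional part. The three unit intervals are mixing components and form a single least element. Add noise $\varepsilon\xi$, where $\xi$ takes values in $(-1,1)$ and has a positive density there. Choose it so that $a=\mathbb E\xi^+$ differs from $b=\mathbb E\xi^-$. Since the slope exceeds $2$, the one-step inequalities assumed in [BHV] hold on $BV$.

Put $\zeta=e^{2\pi i/3}$. Both operators preserve the subspace of $BV$ defined by $f(x+1)=\zeta f(x)$. On it, $1$ is a simple eigenvalue of $L$, with eigenfunction $\zeta^{\lfloor x\rfloor}$. By [KL], $L_\varepsilon$ has an eigenvalue $z\to1$ on this subspace. As in the proof of Theorem 4, its eigenfunction $f$ can be normalized so that $\int_0^1f=1$ and $\|f\|\le C$.

Put $g=Lf$, so that $\int_0^1g=1$. Integrating $L_\varepsilon f=zf$ over $[0,1]$ gives
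$$z-1=(1-\zeta)\,\mathbb E\int_{-\varepsilon\xi}^0g(y)\,dy.\tag{14}$$

We claim that $g\to1$ essentially uniformly on $J_\varepsilon=(0,\varepsilon)\cup(1-\varepsilon,1)$. Fix $n$ and write $g=z^{-n}LL_\varepsilon^nf$. The point $0$ is not periodic for $x\mapsto4x+\frac12\bmod1$. So for small $\varepsilon$, the backward paths that define $LL_\varepsilon^nf(y)$ for $y\in J_\varepsilon$ never cross an integer during a noise step.

Hence $LL_\varepsilon^nf(y)$ is an average of Riemann sums of $f$ over $4^{n+1}$ equally spaced points of $[0,1)$. Each such sum equals $1+O(4^{-n})$. Letting $\varepsilon\to0$ and then $n\to\infty$ proves the claim.

Thus $g\to1$ on $(0,\varepsilon)$ and $g\to\bar\zeta$ on $(-\varepsilon,0)$. Equation (14) becomes
$$z=1+\varepsilon\big(a(\bar\zeta-1)+b(\zeta-1)\big)+o(\varepsilon).$$
So $\operatorname{Im}z=\frac{\sqrt3}2(b-a)\varepsilon+o(\varepsilon)\ne0$ for small $\varepsilon$. The three eigenvalues near $1$ are $1$, $z$ and $\bar z$.
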